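\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title{Large character varieties and non-standard deformations from
orientation-reversing symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Choi, Porti and Yoon that the character variety of
every Turk's head knot with odd parameters has a component of dimension at
least two. The same holds for every strongly positive amphicheiral knot whose
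determinant is not $1$. A similar count of equations shows that a closed
hyperbolic $3$-manifold deforms in $SO(4,1)$ as soon as it has an
orientation-reversing involution with a fixed point. It also yields a non-Haken
manifold, without totally geodesic surfaces, that deforms in $SO(5,1)$.

\vskip 2mm
\noindent\emph{AMS classification:} Primary 57K31; Secondary 57K10, 57K32, 22E40.

\vskip 2mm
\noindent\emph{Keywords:} Character varieties, Turk's head knots, bending,
amphicheiral knots, Fibonacci manifolds.
\end{abstract}

\section{Introduction}
\label{section:introduction}

The $SL_2(\C)$-character variety of a knot is expected to be a union of curves.
By a theorem of Thurston \cite{Thurston} its components have dimension at least
one, and equality holds whenever the exterior of the knot contains no closed
essential surface \cite{CCGLS}. Components of larger dimension do occur
\cite{CooperLong}, but they cannot be found by direct computation beyond the
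smallest examples, and one would like to have geometric reasons for their
existence.

One such reason was given by Paoluzzi and Porti \cite{PP} for a family of
Montesinos knots. They set aside some relations of the knot group and obtain a
larger space of representations, described by \emph{bending} parameters. The
missing relations are then restored by Riley's \emph{commuting trick}, which
costs only one or two equations. Once a single solution of these equations is
found, a dimension count gives a large component. A similar count appears in this
paper, in a situation where the saving of equations is due to a
symmetry.

For odd coprime integers $p,q\ge3$, the \emph{Turk's head knot} $Th(p,q)$ is the
closure of the braid
$$
(\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots\sigma_{p-2}\sigma_{p-1}^{-1})^q .
$$
Choi, Porti and Yoon \cite{CPY} call a knot \emph{$\mathcal X$-large} if its
character variety has a component of dimension greater than one. They analyse
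$Th(3,5)=10_{123}$ by means of an orientation-reversing involution, prove a
non-orientable version of Thurston's inequality, and conjecture that $Th(p,q)$
is $\mathcal X$-large whenever $p$ and $q$ are odd. Our first result settles
this conjecture.

\begin{Theorem}
\label{theorem:turk}
For all odd coprime integers $p,q\ge3$, the character variety of $Th(p,q)$ has
an irreducible component of dimension at least $2$.
\end{Theorem}

This is a special case of a statement on knots invariant under the map
$x\mapsto -x$ of $\R^3$ (see Definition~\ref{definition:amphi}).

\begin{Theorem}
\label{theorem:amphi}
Let $K$ be a strongly positive amphicheiral knot whose determinant is not $1$.
Its character variety has an irreducible component of dimension at least $2$,
which contains the character of an irreducible binary dihedral representation.
\end{Theorem}

The idea of looking at representations that are invariant under the involution
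is due to Choi, Porti and Yoon. What we add is an invariant representation that
exists for all these knots at once, together with a dimension count, based on
bending, that is valid at this representation.

The same shortage of equations bears on an older problem. Let $M$ be a closed
hyperbolic $3$-manifold. Its holonomy representation is rigid in $SO(3,1)$, and
one asks when it can be deformed in $SO(n,1)$ for $n\ge4$. This is the case if
$M$ can be bent along an embedded totally geodesic surface \cite{JM}. Kapovich
\cite{Kapovich} conjectured that deformations in $SO(4,1)$ exist exactly when
$M$ contains an embedded quasi-Fuchsian surface. Scannell showed that such a
surface does not suffice \cite{ScannellDuke}. In the other direction, he found
\emph{infinitesimal} deformations for the Fibonacci manifolds $M_n$, $n\ge4$,
which are the $n$-fold cyclic branched covers of the figure-eight knot
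\cite{ScannellPJM}. The smallest of them, $M_4$, is non-Haken and contains no
immersed totally geodesic surface. We obtain actual deformations.

\begin{Theorem}
\label{theorem:involution}
Let $M$ be a closed orientable hyperbolic $3$-manifold admitting an
orientation-reversing isometric involution with at least one fixed point. The
holonomy representation of $M$ is not locally rigid in $SO(4,1)$.
\end{Theorem}

\begin{Theorem}
\label{theorem:fibonacci}
The holonomy representation of the Fibonacci manifold $M_n$ is not locally rigid
in $SO(5,1)$ for any $n\ge4$, and is not locally rigid in $SO(4,1)$ for any odd
$n\ge5$. In particular, there is a closed non-Haken hyperbolic $3$-manifold,
without immersed totally geodesic surfaces, which deforms in $SO(5,1)$.
\end{Theorem}

The point of Theorem~\ref{theorem:involution} is that the fixed points may all
be isolated, so that the involution provides no surface to bend along. For
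reflection groups a count of this kind appears in \cite{Kapovich}. The use of
Lefschetz numbers of involutions to detect cohomology is classical, see for
instance \cite{Rohlfs}. Non-Haken manifolds that deform in $SL_4(\R)$ and in
$SU(3,1)$ were discovered by Cooper, Long and Thistlethwaite \cite{CLT}. We know
of no earlier example that deforms in a real hyperbolic space of finite
dimension. Theorem~\ref{theorem:fibonacci} shows that the analogue of Kapovich's
conjecture fails in $SO(5,1)$. It does not decide whether a non-Haken manifold
can deform in $SO(4,1)$.

Here is the plan. Section~\ref{section:characters} fixes notation, and
Section~\ref{section:knots} describes the knots and their groups. The bending
lemma is proved in Section~\ref{section:bending}, and the initial representation
is constructed in Section~\ref{section:dihedral}. These are combined in
Section~\ref{section:closing} to prove Theorems~\ref{theorem:turk} and
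\ref{theorem:amphi}. The last two sections are independent of the previous ones.
Section~\ref{section:closed} contains a criterion for the existence of
deformations and the proof of Theorem~\ref{theorem:involution}, while
Section~\ref{section:covers} deals with cyclic branched covers.

\section{Character varieties}
\label{section:characters}

For a finitely generated group $G$, write $R(G)=\hom(G,SL_2(\C))$, and let
$X(G)$ be the set of characters $\chi_\rho=\tr\circ\rho$, $\rho\in R(G)$. If $G$
is the group of a knot $K$ we write $X(K)$ for $X(G)$. We shall use the
following facts.

\begin{Proposition}[\cite{CS}]
\label{proposition:characters}
The sets $R(G)$ and $X(G)$ are affine algebraic sets, and $\rho\mapsto\chi_\rho$
is a regular map. The irreducible representations form a Zariski open subset of
$R(G)$. If $\rho$ is irreducible, the fibre over $\chi_\rho$ is the conjugacy
class of $\rho$, which has dimension $3$.
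\end{Proposition}

Recall also that a matrix $S\in SL_2(\C)$ satisfies $S^2=-I$ if and only if
$\tr S=0$. This has the following consequence, which is the first place where
equations will be saved.

\begin{Lemma}
\label{lemma:inversion}
Let $S,D\in SL_2(\C)$ with $\tr S=0$. Then $SDS^{-1}=D^{-1}$ if and only if
$\tr(SD)=0$.
\end{Lemma}

\begin{proof}
As $S^{-1}=-S$, we have $SDS^{-1}D=-(SD)^2$.
\end{proof}

\section{Strongly positive amphicheiral knots}
\label{section:knots}

We view $S^3$ as $\R^3\cup\{\infty\}$ and let $\tau(x)=-x$. This involution
reverses the orientation of $S^3$ and fixes only $0$ and $\infty$. In
cylindrical coordinates, $\tau(r,\theta,z)=(r,\theta+\pi,-z)$.

\begin{Definition}
\label{definition:amphi}
A knot is \emph{strongly positive amphicheiral} if it is isotopic to a knot
$K\subset\R^3\setminus\{0\}$ with $\tau(K)=K$.
\end{Definition}

Since $\tau$ acts freely on such a $K$, it preserves its orientation.

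\begin{Lemma}
\label{lemma:turk}
For odd coprime $p,q\ge3$, the knot $Th(p,q)$ is isotopic to a $\tau$-invariant
closed braid about the $z$-axis, and its determinant is not $1$.
\end{Lemma}

\begin{proof}
Put $o=\sigma_1\sigma_3\cdots\sigma_{p-2}$ and
$e=\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{p-1}^{-1}$. Cyclic permutations and
the commutation of distant generators show that
$\sigma_1\sigma_2^{-1}\cdots\sigma_{p-1}^{-1}$ is conjugate to $oe$. Thus
$Th(p,q)$ is the closure of $(oe)^q$.

Let $w\mapsto\bar w$ be the automorphism $\sigma_i\mapsto\sigma_{p-i}^{-1}$ of
the braid group. It exchanges $o$ and $e$, because $p$ is odd. Hence, for
$w=(oe)^{(q-1)/2}o$, we have $(oe)^q=w\bar w$. Draw $w$ in the region
$0\le\theta\le\pi$, with its end-points on the lines $r=1$ and at a set of
heights symmetric about $z=0$. Its image under $\tau$ is a copy of $\bar w$ in
the region $\pi\le\theta\le2\pi$. This proves the first assertion.

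The closed braid diagram is connected and alternating, so the determinant is the
number of spanning trees of either checkerboard graph (see \cite{BZ}). One of
these graphs contains a cycle of length $q$, formed by the crossings
$\sigma_1$. It has therefore more than one spanning tree.
\end{proof}

The next lemma is needed for Theorem~\ref{theorem:amphi} only.

\begin{Lemma}
\label{lemma:alexander}
Every strongly positive amphicheiral knot is isotopic to a $\tau$-invariant
closed braid about the $z$-axis.
\end{Lemma}

\begin{proof}
We follow Alexander's argument, treating two edges at a time. Take $K$ polygonal
and invariant, with regular vertical projection and with no edge coplanar with
the axis. Call an edge \emph{backward} if $\theta$ decreases along it. Since
$\tau$ preserves $d\theta$ and the orientation of $K$, backward edges come in
pairs $e$, $\tau e$. Their projections lie on parallel lines on opposite sides
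of the origin.

Cut $e$ into segments, each involved in at most one crossing, and let $f$ be one
of them. Choose a triangle $\Delta$ with base $f$ whose projection contains the
origin in its interior, and whose apex projects to a generic point close to the
origin. Put the apex very high if no strand passes over $f$, and very low
otherwise. In any given bounded range of heights, $\Delta$ is then as close as
we wish to the vertical strip through $f$, on the side free of other strands.
So $\Delta$ meets $K$ only along $f$ and is disjoint from $\tau\Delta$.

Push $f$ across $\Delta$ and $\tau f$ across $\tau\Delta$. The new knot is
invariant and isotopic to $K$. The new edges are not backward, and their
projections do not cross the remaining segments of $e$ and $\tau e$. We may thus
continue until $e$ and $\tau e$ have disappeared, and conclude by induction on
the number of backward edges.
\end{proof}

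From now on $K$ is a knot which is a $\tau$-invariant closed braid on $p$
strands, $G$ is its group, and $F_p$ is the free group on $x_1,\dots,x_p$.

\begin{Proposition}
\label{proposition:presentation}
There is an automorphism $\varphi$ of $F_p$ such that:
\begin{itemize}
\item[(i)] each $\varphi(x_i)$ is conjugate to the inverse of one of
$x_1,\dots,x_p$;
\item[(ii)] $\varphi(x_1\cdots x_p)=(x_1\cdots x_p)^{-1}$;
\item[(iii)] $G=\langle x_1,\dots,x_p\mid \varphi^2(x_i)=x_i,\ 1\le i\le
p\rangle$, and the $x_i$ are positively oriented meridians.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $D_\theta$ be the closure in $S^3$ of the half-plane of angle $\theta$. It
is a disc bounded by the axis, and it meets $K$ in $p$ points. Identify
$\pi_1(D_0\setminus K,0)$ with $F_p$ in the usual way, so that $x_1\cdots x_p$
is the boundary loop. Following the first half of the braid gives a
homeomorphism $f\colon D_0\to D_\pi$, which respects the punctures and is the
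identity on the axis. Then $h=\tau\circ f$ is a homeomorphism of the punctured
disc $D_0$. It fixes the base point $0$ and reflects the boundary, so
$\varphi=h_*$ satisfies (i) and (ii). The map $\tau f\tau$ follows the second
half of the braid. Hence $h^2=(\tau f\tau)f$ is the monodromy of the whole
braid, and (iii) is Artin's presentation.
\end{proof}

\begin{Definition}
A \emph{symmetric pair} $(\rho,S)$ consists of a representation
$\rho\in R(F_p)$ and a matrix $S\in SL_2(\C)$ of trace $0$ such that
\begin{equation}
\label{eq:symmetric}
\rho(\varphi(x_i))=S\rho(x_i)S^{-1},\qquad i=1,\dots,p .
\end{equation}
\end{Definition}

\begin{Remark}
\label{remark:descends}
If $(\rho,S)$ is a symmetric pair, then $\rho\circ\varphi^2=\rho$ because
$S^2=-I$. So $\rho$ is a representation of $G$. If $\rho$ is irreducible, it
determines $S$ up to sign, by Schur's lemma.
\end{Remark}

\section{Bending}
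\label{section:bending}

Two consecutive strands of the braid are enclosed by a twice-punctured disc. The
following lemma says that two representations of this disc, which agree on the
outer boundary and have the same traces at the punctures, differ by a single
bending parameter.

\begin{Lemma}
\label{lemma:bending}
Let $A,B,A',B'\in SL_2(\C)$ satisfy
$$
\tr A=\tr A',\qquad \tr B=\tr B',\qquad AB=A'B'=C .
$$
Assume that $\tr C\ne\pm2$ and that $A$ and $B$ have no common eigenvector. Work
in a basis in which $C$ is diagonal. Then the upper right entry of $A$ is
non-zero, and $(A',B')$ is conjugate to $(A,B)$ by a diagonal matrix. The two
pairs are equal if and only if $A$ and $A'$ have the same upper right entry.
\end{Lemma}

\begin{proof}
Write $C=\operatorname{diag}(c,c^{-1})$ and
$A=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$.
Since $B=A^{-1}C$, we have
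$$
\alpha+\delta=\tr A,\qquad c^{-1}\alpha+c\,\delta=\tr B .
$$
As $c\ne c^{-1}$, these equations determine $\alpha$ and $\delta$. So $A$ and
$A'$ have the same diagonal entries, and hence the same product
$\beta\gamma=\alpha\delta-1$ of off-diagonal entries. This product is non-zero,
for otherwise $A$, $C$ and $B$ would share an eigenvector. Therefore
$A'=\left(\begin{smallmatrix}\alpha&t\beta\\ t^{-1}\gamma&\delta\end{smallmatrix}\right)$
for a unique $t\in\C^*$. Since $B'=A'^{-1}C$, the lemma follows.
\end{proof}

\section{Dihedral representations}
\label{section:dihedral}

A dimension count is of no use until the equations are known to have a solution.
We shall find one among the binary dihedral representations associated with Fox
colourings, cf.~\cite{Klassen}. The matrix $S$ will commute, up to sign, with
the matrix $J$ that governs the images of the meridians.

\begin{Proposition}
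\label{proposition:dihedral}
Assume that the determinant of $K$ is not $1$. There are a symmetric pair
$(\rho_0,S_0)$, with $\rho_0$ binary dihedral, and an index $j<p$ such that:
\begin{itemize}
\item[(i)] $\tr\rho_0(x_i)=0$ for all $i$;
\item[(ii)] $\rho_0(x_j)$ and $\rho_0(x_{j+1})$ have no common eigenvector, and
$\tr\rho_0(x_jx_{j+1})\ne\pm2$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $\ell$ be a prime dividing the determinant. It is odd, because $K$ is a
knot. Let $a\colon G\to\Z$ be the abelianisation, with $a(x_i)=1$, and let
$\mathcal C$ be the $\Z/\ell$-vector space of maps $c\colon G\to\Z/\ell$ such
that
$$
c(gh)=c(g)+(-1)^{a(g)}c(h).
$$
Evaluation on Wirtinger generators identifies $\mathcal C$ with the space of Fox
$\ell$-colourings of $K$. As $\ell$ divides the determinant, $\mathcal C$ is
strictly larger than the line of constant colourings (see \cite{BZ}).

By Proposition~\ref{proposition:presentation}, $\varphi$ induces an involution
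of $G$ with $a\circ\varphi=-a$. Hence $c\mapsto c\circ\varphi$ is a linear
involution of $\mathcal C$. Since $\ell$ is odd, $\mathcal C$ is spanned by
eigenvectors. We can thus choose a non-constant colouring $c$ with
$c\circ\varphi=\varepsilon c$, where $\varepsilon=\pm1$.

Let $\zeta$ be a primitive $\ell$th root of unity, and put
$$
Z=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\rho_0(g)=Z^{c(g)}J^{a(g)} .
$$
This is a representation, because $JZJ^{-1}=Z^{-1}$, and it satisfies (i).
Define
$$
S_0=\begin{pmatrix}i&0\\0&-i\end{pmatrix}\ \text{ if }\varepsilon=1,
\qquad
S_0=\begin{pmatrix}0&i\\i&0\end{pmatrix}\ \text{ if }\varepsilon=-1 .
$$
In both cases $S_0$ has determinant $1$ and trace $0$, and
$S_0ZS_0^{-1}=Z^{\varepsilon}$, $S_0JS_0^{-1}=-J=J^{-1}$. It follows that
$$
S_0\rho_0(g)S_0^{-1}=Z^{\varepsilon c(g)}J^{-a(g)}=\rho_0(\varphi(g)),
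$$
so $(\rho_0,S_0)$ is a symmetric pair.

The $x_i$ generate $G$ and $c$ is not constant, so $c(x_j)\ne c(x_{j+1})$ for
some $j$. The matrix $\rho_0(x_jx_{j+1})=-Z^{c(x_j)-c(x_{j+1})}$ is diagonal,
and its eigenvalues are distinct since $\ell$ is odd. The matrix $\rho_0(x_j)$
exchanges its two eigenlines. This proves (ii).
\end{proof}

\section{Closing up the braid}
\label{section:closing}

We first forget the relations \eqref{eq:symmetric} altogether, and consider
$$
Y=\{(\rho,S)\in R(F_p)\times SL_2(\C)\mid
\tr\rho(x_1)=\dots=\tr\rho(x_p)\ne\pm2,\ \tr S=0\}.
$$
The trace is a submersion on $SL_2(\C)\setminus\{\pm I\}$, so $Y$ is a complex
manifold of dimension $2p+3$. Taken one by one, the relations
\eqref{eq:symmetric} would impose $2p$ conditions on $Y$, which would leave room
for a single conjugacy class. We now show that two of these conditions can be
saved.

\begin{Proposition}
\label{proposition:count}
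In a neighbourhood of the point $(\rho_0,S_0)$ of
Proposition~\ref{proposition:dihedral}, the set of symmetric pairs in $Y$ is the
common zero set of $2p-2$ holomorphic functions.
\end{Proposition}

\begin{proof}
Consider the holomorphic maps $Y\to SL_2(\C)$ given by
$$
U_i=S\rho(x_i)S^{-1},\qquad V_i=\rho(\varphi(x_i)).
$$
A point of $Y$ is a symmetric pair if and only if $U_i=V_i$ for all $i$. By
Proposition~\ref{proposition:presentation}(i), all the $U_i$ and $V_i$ have the
same trace at any point of $Y$. We impose three groups of equations.

(a) For $i\ne j,j+1$ we require $U_i=V_i$. At $(\rho_0,S_0)$ these two matrices
are equal and non-central. Near their common value, the trace is part of a
system of three local coordinates on $SL_2(\C)$. So the condition $U_i=V_i$
amounts to two equations, and we get $2(p-2)$ equations in all.

(b) We require $\tr(S\rho(x_1\cdots x_p))=0$. By Lemma~\ref{lemma:inversion} and
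Proposition~\ref{proposition:presentation}(ii), this single equation is
equivalent to
$$
U_1\cdots U_p=V_1\cdots V_p .
$$

(c) Put $C=U_jU_{j+1}$. By Proposition~\ref{proposition:dihedral}(ii), near
$(\rho_0,S_0)$ we have $\tr C\ne\pm2$, and $U_j$ and $U_{j+1}$ have no common
eigenvector. There is thus a holomorphic map $g$, from a neighbourhood of
$(\rho_0,S_0)$ to $SL_2(\C)$, such that $g^{-1}Cg$ is diagonal. We require that
$g^{-1}U_jg$ and $g^{-1}V_jg$ have the same upper right entry.

Every symmetric pair in this neighbourhood satisfies these $2p-2$ equations.
Conversely, (a) and (b) imply that $U_jU_{j+1}=V_jV_{j+1}$. By
Lemma~\ref{lemma:bending} the pairs $(U_j,U_{j+1})$ and $(V_j,V_{j+1})$ then
differ by a bending, and (c) says that this bending is trivial. Hence $U_i=V_i$
for all $i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem:turk} and \ref{theorem:amphi}]
By Lemma~\ref{lemma:turk}, respectively Lemma~\ref{lemma:alexander}, the knot is
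a $\tau$-invariant closed braid with determinant different from $1$. The
symmetric pairs form an algebraic set. By Proposition~\ref{proposition:count},
it has an irreducible component $W$ through $(\rho_0,S_0)$ with
$$
\dim W\ge(2p+3)-(2p-2)=5 .
$$
By Remark~\ref{remark:descends}, $(\rho,S)\mapsto\chi_\rho$ is a regular map
from $W$ to $X(K)$. Since $\rho_0$ is irreducible, $\rho$ is irreducible on a
dense open subset of $W$. There the fibres have dimension at most $3$, by
Proposition~\ref{proposition:characters} and Remark~\ref{remark:descends}. The
closure of the image of $W$ is therefore an irreducible subvariety of $X(K)$ of
dimension at least $2$, and it contains $\chi_{\rho_0}$.
\end{proof}

\begin{Remark}
The hypothesis on the determinant serves only to produce $(\rho_0,S_0)$. We do
not know whether every non-trivial strongly positive amphicheiral knot of
determinant $1$ is $\mathcal X$-large.
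\end{Remark}

\section{Deformations of closed hyperbolic manifolds}
\label{section:closed}

Throughout this section $M$ is a closed orientable hyperbolic $3$-manifold. We
say that $M$ \emph{deforms in} $SO(3+m,1)$ if its holonomy representation
$\rho_{\rm hol}\colon\pi_1(M)\to SO(3,1)\subset SO(3+m,1)$ is a limit of
representations in $SO(3+m,1)$ that are not conjugate to it. This is the meaning
of ``not locally rigid'' in Theorems~\ref{theorem:involution} and
\ref{theorem:fibonacci}.

As before, we shall look for deformations that are invariant under a symmetry,
and find that there are fewer equations than unknowns. Over $\R$ this alone does
not guarantee solutions. However, the equations will be odd, and so the
Borsuk-Ulam theorem will apply.

\subsection{Counting the equations}

Let $E$ be the flat bundle over $M$ with fibre $\R^{3,1}$ and holonomy
$\rho_{\rm hol}$. The hyperboloid model gives a splitting $E=\R\oplus TM$, and
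hence a positive definite metric on $E$. An isometry $f$ of $M$ acts on $E$ as
$1\oplus df$. It preserves the flat connection, the Lorentzian form and this
metric.

Let $F$ be a finite group of isometries of $M$, and $U$ an orthogonal
representation of $F$ of dimension $m$. Put
$$
I(U)=\dim H^1(M;E\otimes U)^F-\dim H^2(M;E\otimes U)^F .
$$

\begin{Lemma}
\label{lemma:lefschetz}
For $f\in F$, let $L(f)=\sum_C\chi(C)\tr(f|E_x)$, where $C$ runs over the
components of the fixed point set of $f$, and $x$ is any point of $C$. Then
$$
I(U)=-\frac1{|F|}\sum_{f\in F}L(f)\,\tr(f|U).
$$
Moreover, $L(f)=0$ if $f$ preserves the orientation. If $f$ reverses it, and
$df_x$ has eigenvalues $-1,e^{\pm i\vartheta}$, then
$\tr(f|E_x)=2\cos\vartheta$.
\end{Lemma}

\begin{proof}
Choose an $F$-invariant triangulation in which a simplex mapped to itself is
fixed pointwise. The Hopf trace formula for cochains with coefficients in $E$
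gives
$$
\sum_k(-1)^k\tr(f|H^k(M;E))=L(f).
$$
The group $H^0(M;E)$ vanishes since $\pi_1(M)$ fixes no non-zero vector, and
$H^3(M;E)$ vanishes by Poincar\'e duality. Multiplying by $\tr(f|U)$ and
averaging over $F$ gives the formula for $I(U)$. The fixed point set of an
orientation-preserving isometry is either $M$ or a union of circles, so each of
its components has Euler characteristic $0$. The last assertion follows from
$E_x=\R\oplus T_xM$.
\end{proof}

\subsection{Solving the equations}

\begin{Proposition}
\label{proposition:criterion}
Assume that $I(U)>0$, and that either $m=1$ or $H^1(M;\R)=0$. Then $M$ deforms
in $SO(3+m,1)$.
\end{Proposition}

\begin{proof}
Regard $U$ as a trivial flat bundle on which $F$ acts, and let $V=E\oplus U$.
This is a flat bundle with fibre $\R^{3+m,1}$, and
$$
\so(V)=\so(E)\oplus(E\otimes U)\oplus\so(U).
$$
Let $d$ be the flat differential on forms with values in $\so(V)$. Let $d^*$ be
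its adjoint and $Q$ the Green operator, for the positive definite metric. Denote
by $\mathcal H^k$ the space of $F$-invariant harmonic $k$-forms, so that
$\mathcal H^k\cong H^k(M;\so(V))^F$.

For $k=1,2$ we have $H^k(M;\so(E))=0$, by Calabi-Weil rigidity \cite{Weil} and
Poincar\'e duality. The hypothesis gives $H^k(M;\so(U))=0$ as well. So the forms
in $\mathcal H^1$ and $\mathcal H^2$ take their values in $E\otimes U$, and
$$
\dim\mathcal H^1-\dim\mathcal H^2=I(U)>0 .
$$

We apply Kuranishi's construction (see \cite{GM}) to the $F$-invariant forms. It
gives a ball $B\subset\mathcal H^1$ centred at $0$ such that, for $u\in B$, the
equation
$$
\omega=u-\tfrac12\,d^*Q[\omega,\omega]
$$
has a unique small solution $\omega(u)$. This is a smooth invariant $1$-form,
which depends analytically on $u$, and $\omega(u)=u+O(|u|^2)$. The connection
$d+\omega(u)$ is flat if and only if the harmonic part
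$\kappa(u)\in\mathcal H^2$ of $[\omega(u),\omega(u)]$ vanishes.

The automorphism $\iota=\mathrm{id}_E\oplus(-\mathrm{id}_U)$ of $V$ commutes
with $F$. Conjugation by $\iota$ preserves $d$, the bracket and the metric, so
by uniqueness it commutes with the maps $\omega$ and $\kappa$. It acts as $-1$
on $E\otimes U$, and hence on $\mathcal H^1$ and $\mathcal H^2$. Thus
$\kappa(-u)=-\kappa(u)$. By the Borsuk-Ulam theorem, $\kappa$ has a zero on
every sphere centred at $0$ and contained in $B$.

Choose non-zero $u_k\to0$ with $\kappa(u_k)=0$, such that $u_k/|u_k|$ converges
to a unit vector $v\in\mathcal H^1$. The holonomy representations $\rho_k$ of
the flat connections $d+\omega(u_k)$ take their values in $SO(3+m,1)$ and
converge to $\rho_{\rm hol}$. More precisely, for each $\gamma\in\pi_1(M)$,
$$
\rho_k(\gamma)=\bigl(1+|u_k|\,z(\gamma)+o(|u_k|)\bigr)\rho_{\rm hol}(\gamma),
$$
where $z$ is a cocycle whose class corresponds to $\pm v$ under the de Rham
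isomorphism. In particular $z$ is not a coboundary.

Evaluation on $r$ generators embeds the space of representations in
$SO(3+m,1)^r$. The conjugacy class of $\rho_{\rm hol}$ is an orbit of a real
algebraic action, hence an embedded submanifold. Its tangent space at
$\rho_{\rm hol}$ consists of the coboundaries. If infinitely many $\rho_k$ lay
in this submanifold, then $z$ would be tangent to it. So $\rho_k$ is not
conjugate to $\rho_{\rm hol}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:involution}]
Let $f$ be the involution, $F=\{1,f\}$, and $U$ the trivial representation of
dimension $1$. The fixed point set of $f$ consists of $s$ isolated points, where
$\vartheta=\pi$, and of a closed totally geodesic surface $\Sigma$, possibly
empty, along which $\vartheta=0$. By Lemma~\ref{lemma:lefschetz},
$$
I(U)=-\tfrac12\bigl(-2s+2\chi(\Sigma)\bigr)=s-\chi(\Sigma).
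$$
Every component of $\Sigma$ has negative Euler characteristic, and the fixed
point set is not empty. So $I(U)>0$, and
Proposition~\ref{proposition:criterion} applies.
\end{proof}

\section{Cyclic branched covers}
\label{section:covers}

We finally consider the other kind of strongly amphicheiral knot. A smooth knot
is \emph{strongly negative amphicheiral} if it is isotopic to a $\tau$-invariant
knot $K$ that passes through $0$ and $\infty$. In this case $\tau$ reverses the
orientation of $K$, and so it preserves the orientation of the normal bundle of
$K$. Let $M_n(K)$ be the $n$-fold cyclic cover of $S^3$ branched along $K$.

\begin{Lemma}
\label{lemma:lift}
The involution $\tau$ lifts to a diffeomorphism $g$ of $M_n(K)$, of order $2n$,
with the following property. For odd $k$, the map $g^k$ has exactly two fixed
points, and at both of them $dg^k$ has eigenvalues $-1,e^{\pm ik\pi/n}$.
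\end{Lemma}

\begin{proof}
The map $\tau$ preserves the subgroups of the knot group that define the cyclic
covers, so it lifts to all of them. Using an invariant tubular neighbourhood of
$K$, on which $\tau$ is linear, we may take the lifts to be smooth. The points
$0$ and $\infty$ have one preimage each. These are the only fixed points of any
lift, since they are the only points lying over fixed points of $\tau$. At each
of them a lift reverses the branch locus and rotates its oriented normal plane.

Let $g'$ be a lift to $M_{2n}(K)$, with rotation angles $\vartheta'_0$ and
$\vartheta'_\infty$. Its square is a deck transformation, which rotates all
normal planes by the same angle. Hence
$2\vartheta'_0\equiv2\vartheta'_\infty \pmod{2\pi}$. The covering
$M_{2n}(K)\to M_n(K)$ doubles normal angles. So the lift $g$ induced by $g'$ on
$M_n(K)$ rotates by the same angle $\vartheta$ at its two fixed points.

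Since $\tau$ rotates by $\pi$, we have $n\vartheta\equiv\pi\pmod{2\pi}$. After
composing $g$ with a deck transformation we may assume that $\vartheta=\pi/n$.
Then $g^2$ generates the deck group, so $g$ has order $2n$. The odd powers of
$g$ are lifts of $\tau$, and the lemma follows.
\end{proof}

\begin{Theorem}
\label{theorem:covers}
Let $K$ be a strongly negative amphicheiral knot, and let $n\ge3$ be such that
$M=M_n(K)$ is hyperbolic.
\begin{itemize}
\item[(i)] If $n$ is odd, then $M$ deforms in $SO(4,1)$.
\item[(ii)] If $H^1(M;\R)=0$, then $M$ deforms in $SO(5,1)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $F$ be the group generated by the map $g$ of Lemma~\ref{lemma:lift}. Every
smooth action of a finite group on a closed hyperbolic $3$-manifold is smoothly
conjugate to an isometric one \cite{DL}. We may thus assume that $F$ acts by
isometries.

If $n$ is odd, $g^n$ is an orientation-reversing involution with two fixed
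points, and (i) follows from Theorem~\ref{theorem:involution}.

For (ii), let $g$ act on $U=\R^2$ by the rotation of angle $\pi+\pi/n$. This
defines a representation of $F$. For odd $k$ we have
$$
\tr(g^k|U)=-2\cos(k\pi/n),\qquad L(g^k)=4\cos(k\pi/n),
$$
by Lemmas~\ref{lemma:lefschetz} and \ref{lemma:lift}. For even $k$ we have
$L(g^k)=0$. Therefore
$$
I(U)=\frac4n\sum_{\substack{0<k<2n\\ k\ \mathrm{odd}}}\cos^2\frac{k\pi}{n}\,,
$$
which is positive for $n\ge3$. We conclude by
Proposition~\ref{proposition:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fibonacci}]
The figure-eight knot is strongly negative amphicheiral, as is every hyperbolic
negative amphicheiral knot \cite{Kawauchi}. Its cyclic branched covers $M_n$ are
hyperbolic for $n\ge4$ \cite{HKM,HLM}. They are rational homology spheres,
because the Alexander polynomial $t^2-3t+1$ has no root on the unit circle. So
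Theorem~\ref{theorem:covers} applies. The manifold $M_4$ is non-Haken and
contains no immersed totally geodesic surface (see \cite{ScannellPJM}), which
gives the last assertion.
\end{proof}

\begin{Remark}
For even $n$, the two characters of $F$ with values in $\{\pm1\}$ both have
$I(U)=0$, since the sum of $\cos(k\pi/n)$ over odd $k$ vanishes. Our argument
therefore says nothing about deformations of $M_4$ in $SO(4,1)$.
\end{Remark}

\end{document}
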